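\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\vev}[1]{\langle 0|#1|0\rangle}

\begin{document}

\title{Vertex operators, simple singularities, and invariants of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic expansion in large genus of the descendant invariants of a simple singularity, for any fixed number of marked points. It is given by twisted vertex operators, with coefficients determined by their operator product expansions. Such an expansion was known in type $A$. We also prove that the one-point invariants of all genera are genus zero invariants at one special point of the miniversal deformation, and therefore generate an algebraic function. Dubrovin, Yang and Zagier established this for $A_N$, $D_N$ and $E_6$. Our proof is uniform and settles the remaining cases $E_7$ and $E_8$.
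\end{abstract}

\maketitle

\section{Introduction}

The total descendant potential of a simple singularity $f$ of type $X_N$, where $X=ADE$, is a series
\[
\D=\exp\sum_{g,n}\frac{1}{n!}\langle \mathbf t(\psi),\dots,\mathbf t(\psi)\rangle_{g,n},
\qquad \mathbf t(\psi)=\sum_{a,d}t^a_d\,\phi_a\psi^d .
\]
Its coefficients are the Fan--Jarvis--Ruan--Witten invariants of the dual singularity \cite{FJR,FFJMR}. For $A_1$ they are the intersection numbers of $\psi$-classes, and for $A_N$ the $(N+1)$-spin intersection numbers. We will describe them in terms of the following data.
\begin{itemize}
\item $\h$ is the complexified Milnor lattice, $\Delta\subset\h$ is the root system of vanishing cycles, and $W$ is the Weyl group. The invariant form satisfies $(\alpha|\alpha)=2$ for $\alpha\in\Delta$.
\item $M$ is the classical monodromy. It is a Coxeter element, of order $h$, with exponents $m_1\le\dots\le m_N$. We put $p=h+1$ and $\eta=e^{2\pi i/h}$.
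\item The local algebra of $f$ is identified with $\h$ by the period map $\varphi\mapsto I^{(0)}_\varphi(1,0)$ of \cite{GM,FGM}, which takes $(\cdot|\cdot)$ to the residue pairing. The basis $\{\phi_a\}$ is homogeneous, $M\phi_a=\eta^{-m_a}\phi_a$, and $\phi_1=\one$ is the unit. The dual basis is $\{\phi^a\}$.
\item $y_{a,d}=t^a_d/(m_a/h)_{d+1}$, where $(z)_n=z(z+1)\cdots(z+n-1)$. This variable has degree $r=d+m_a/h$, and $\partial_{a,d}=\partial/\partial y_{a,d}$.
\item $A_\alpha=h^2(\alpha|\one)/p$. These numbers are non-zero. We write $A=\min|A_\alpha|$ and $\Delta_0=\{\alpha\in\Delta:|A_\alpha|=A\}$.
\end{itemize}
An invariant $\langle\phi_{a_1}\psi^{d_1},\dots,\phi_{a_n}\psi^{d_n}\rangle_g$ vanishes unless
\begin{equation}\label{degree}
r_1+\dots+r_n=kp/h,\qquad k=2g-2+n>0 .
\end{equation}
Thus no parameter is needed to keep track of the genus. To a root $\alpha$ one attaches the vertex operator
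\begin{equation}\label{vop}
\Gamma^\alpha(\lambda)=\exp\Big(\sum_{a,d}(\alpha|\phi_a)\,y_{a,d}\lambda^{r}\Big)
\exp\Big(-\sum_{a,d}(\alpha|\phi^a)\frac{\lambda^{-r}}{r}\partial_{a,d}\Big)
\end{equation}
and the positive number
\begin{equation}\label{calpha}
c_\alpha=h^{-1}\prod_{j=1}^{h-1}|1-\eta^j|^{(\alpha|M^j\alpha)/2}.
\end{equation}
Frenkel, Givental and Milanov \cite{FGM} found, from the operator product expansion (OPE) of $\Gamma^\alpha$ and $\Gamma^{-\alpha}$, that $hc_\alpha^2$ are the coefficients of the Kac--Wakimoto hierarchy. We use their method to answer two questions of a different kind.

\medskip

The first concerns the behavior of the invariants as $g\to\infty$. For $A_1$ the leading term was conjectured in \cite{DGZZ} and proved by Aggarwal \cite{Ag}, who also allowed $n=o(\sqrt g)$. Another proof is in \cite{GY}. Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski \cite{EGGGL} obtained, by resurgence, the expansion to all orders for $A_N$ and fixed $n$. To our knowledge there has been no such result in types $D$ and $E$ for more than one marked point.

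Given $(a_i,d_i)$ satisfying \eqref{degree}, let $G_{\alpha,l}$ be the coefficient of $\lambda^{(k-l)p/h}$ in
\[
\partial_{a_1,d_1}\cdots\partial_{a_n,d_n}\,\frac{\Gamma^\alpha(\lambda)\D}{\D}\,\Big|_{y=0}.
\]
It involves only invariants with $2g'-2+n'\le l$, and it is bounded in terms of $n$ and $l$. In particular, $G_{\alpha,0}=\prod_i(\alpha|\phi_{a_i})$.

\bigskip

{\bf Theorem A.} {\em Fix a simple singularity and integers $n,J\ge1$. As $g\to\infty$, uniformly in all $(a_i,d_i)$ satisfying \eqref{degree},
\begin{multline*}
\langle\phi_{a_1}\psi^{d_1},\dots,\phi_{a_n}\psi^{d_n}\rangle_g\prod_{i=1}^n(m_{a_i}/h)_{d_i+1}\\
=\frac1{2\pi}\sum_{\alpha\in\Delta_0}c_\alpha\sum_{l=0}^{J-1}\frac{(k-l-1)!}{A_\alpha^{k-l}}\,G_{\alpha,l}
+O\Big(\frac{(k-J-1)!}{A^{k}}\Big).
\end{multline*}}

In type $E$ the leading term never vanishes (see the Remark at the end). In type $D$ it vanishes for some insertions, and for these the theorem may give only an upper bound.

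\medskip

The second question comes from the work of Dubrovin, Yang and Zagier \cite{DYZ}. They discovered that the one-point invariants of all genera are genus zero invariants at a special point of the Frobenius manifold, and that they generate an algebraic function. They proved this for $A_N$, $D_N$ and $E_6$ by separate computations. The cases $E_7$ and $E_8$ were left open.

Let $\lla\cdots\rra_0(\tau)$ denote the genus zero invariants at a point $\tau$ of the miniversal deformation $\{f_\tau\}$. Put $\zeta_\alpha=p^{1/h}h(\alpha|\one)$ and
\begin{equation}\label{w}
\w(\zeta)=\frac{h\one}{\zeta}-\sum_{m_a+jh=2g-1}(m_a/h)_j\,\langle\phi_a\psi^{j+2g-1}\rangle_g\ \phi^a\zeta^{2g-1}.
\end{equation}
By \eqref{degree}, every non-zero one-point invariant occurs in this series.

\bigskip

{\bf Theorem B.} {\em For every simple singularity there is a point $\tau^*$ such that, for all $a$ and $j\ge0$,
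\[
\lla\phi_a\psi^j,\one\rra_0(\tau^*)=
\begin{cases}\langle\phi_a\psi^{j+2g-1}\rangle_g&\text{if }m_a+jh=2g-1,\\ 0&\text{if $m_a+jh$ is even.}\end{cases}
\]
The function $f_{\tau^*}$ is Morse, with critical values $\zeta_\alpha^{-h}$, one for each $M$-orbit in $\Delta$. The series $\w(\zeta)$ is algebraic.}

\bigskip

By Eisenstein's theorem, in a basis where the invariants are rational there is an integer $D$ such that all the numbers $D^g(m_a/h)_j\langle\phi_a\psi^{j+2g-1}\rangle_g$ are integers. This extends the integrality theorem of \cite{DYZ} to $E_7$ and $E_8$.

\medskip

The two theorems are proved together. The potential $\D$ is obtained from the vacuum by a divergent element of the loop group. Its Stokes jumps are root vectors, which act on the Fock space as multiples of the operators \eqref{vop}. To find these multiples we show that $\w$ is a Picard--Lefschetz period of a deformed singularity, which is Theorem B, and then apply the OPE.

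Several ingredients are borrowed. The loop group element goes back to Kac and Schwarz \cite{KS}, and for general Lie algebras to Cafasso and Wu \cite{CW}. Differential equations of rank $N$ for the one-point invariants were introduced by Bertola, Dubrovin and Yang \cite{BDY}. Stokes data were described in the Coxeter plane by Guest and Ho \cite{GH}. We take from \cite{EGGGL} the use of Borel singularities for this problem. The idea that instanton corrections are insertions of vertex operators is familiar in physics; see, e.g., \cite{FY}.

\medskip

In Section 2 we construct the loop group element and describe its Stokes data. In Section 3 we compute the monodromy of $\w$ and prove Theorem B. In Section 4 we determine the Stokes constants and prove Theorem A.

\section{The Airy connection}

\subsection{The principal realization}

We recall some facts from \cite{Ko,KKLW,Kac}. Let $\g$ be the simple Lie algebra with Cartan subalgebra $\h$ and roots $\Delta$. The element $M$ lifts to an automorphism $M=\exp(-2\pi i\ad\rho/h)$, where $\rho$ is the half-sum of the positive coroots of another Cartan subalgebra $\g^0$. Let $\g^j$, $|j|<h$, be the eigenspaces of $\ad\rho$, and $X^j$ the components of $X\in\g$. Then $\g^0\perp\h$ and $\phi_a\in\g^{m_a}\oplus\g^{m_a-h}$. We write
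\[
h\one=e_++e_-,\qquad e_+\in\g^1,\quad e_-\in\g^{1-h}.
\]

For $s\in h^{-1}\Z$ put $X_{(s)}=\sum_{j\equiv hs}X^j\lambda^s$, where the congruence is modulo $h$. These modes span a twisted loop algebra. Its central extension acts irreducibly at level $1$ on $\C[y]$, with
\[
(\phi_a)_{(r)}=\partial_{a,d},\qquad(\phi^a)_{(-r)}=r\,y_{a,d}.
\]
One can choose $\rho$ so that $1\in\C[y]$ is the vacuum of the homogeneous grading. This means that for $X\in\g^j$ and $s\ge j/h$ we have $X_{(s)}1=0$, except that $X_{(0)}1=-(\rho|X)/h$ for $j=0$. The modes with $s<j/h$ span a subalgebra. We denote its completion by $\uu$. The map $X\mapsto X\cdot1$ is injective on $\uu$.

Write $\vev{T}=(T\cdot1)|_{y=0}$. If $X,X'$ have non-zero modes only in the classes of $s$ and $-s$ modulo $\Z$, respectively, then
\begin{equation}\label{twopoint}
\vev{X_{(s)}X'_{(-s)}}=s(X|X')-(\rho|[X,X'])/h,\qquad s>0 .
\end{equation}
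The modes of a root vector $X_\alpha\in\g_\alpha$ generate a multiple of \eqref{vop}. Taking the vacuum expectation, we find the multiple:
\begin{equation}\label{current}
\sum_s(X_\alpha)_{(s)}\lambda^{-s}=-\frac{(\rho|X_\alpha)}{h}\,\Gamma^\alpha(\lambda).
\end{equation}
The next lemma is the OPE computation of \cite[Section 2]{FGM}, in our normalization.

\begin{lemma}\label{ope}
$(\rho|X_\alpha)(\rho|X_{-\alpha})=h^2c_\alpha^2\,(X_\alpha|X_{-\alpha})$.
\end{lemma}

\begin{proof}
Put $z=(\lambda'/\lambda)^{1/h}$. Commuting the exponentials in \eqref{vop} gives
\[
\vev{\Gamma^\alpha(\lambda)\Gamma^{-\alpha}(\lambda')}=\prod_{j=0}^{h-1}(1-\eta^jz)^{-(\alpha|M^j\alpha)}\sim\frac{1}{h^2c_\alpha^2\,(1-z)^2},\qquad z\to1 .
\]
Since $M^j\alpha\ne\alpha$ for $0<j<h$, the projections of $X_\alpha$ and $X_{-\alpha}$ to opposite eigenspaces of $M$ have inner product $(X_\alpha|X_{-\alpha})/h$. By \eqref{twopoint}, the expectation of the product of the left hand sides of \eqref{current} for $\pm\alpha$ therefore has the leading pole $(X_\alpha|X_{-\alpha})h^{-2}(1-z)^{-2}$. It remains to compare the two poles.
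\end{proof}

\subsection{The string equation}

Put $x=\lambda^{p/h}$ and $\Lambda=h^2\one/p$, so that $A_\alpha=(\alpha|\Lambda)$.

\begin{lemma}\label{gauge}
We have $\D=\gamma\cdot1$, where $\gamma\in\exp\uu$ is a series in $x^{-1}$ such that
\begin{equation}\label{airy}
\gamma^{-1}(\partial_x+\Lambda)\gamma=\partial_x+\Lambda-\frac{\rho}{px}.
\end{equation}
\end{lemma}

\begin{proof}
By \cite{GM,FGM}, the series $\D$ satisfies the Kac--Wakimoto equations of this representation. These equations define the orbit of the vacuum \cite{PK,KW}. Removing the lowest non-constant term of $\D$ degree by degree, we obtain $\D=\gamma\cdot1$ for a unique $\gamma\in\exp\uu$. By \eqref{degree} and uniqueness, $\log\gamma$ contains only modes with $s\in(p/h)\Z$. So $\gamma$ is a series in $x^{-1}$.

Let $L_{-1}$ be the Virasoro operator of the Heisenberg modes. It satisfies $[L_{-1},X_{(s)}]=-sX_{(s-1)}$ for all $X\in\g$ (see \cite{BK}). In the variables $y$ the string equation is
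\begin{equation}\label{string}
(L_{-1}-h\one_{(1/h)})\D=0 .
\end{equation}
The operator $L_{-1}+\rho_{(-1)}/h$ is the translation operator of the homogeneous grading, and it kills $1$. Hence $1$ is killed by
\[
\gamma^{-1}(L_{-1}-h\one_{(1/h)})\gamma-(L_{-1}-h\one_{(1/h)}+\rho_{(-1)}/h).
\]
This difference is a sum of modes with $s\le-1$. It lies in $\uu$, and so it is zero. On loops $L_{-1}$ acts as $-\partial_\lambda$, and the change of variable from $\lambda$ to $x$ gives \eqref{airy}.
\end{proof}

We write $\gamma=\sum\gamma_jx^{-j}$ in the adjoint representation, where $\gamma^{-1}$ is the transpose of $\gamma$. For $\varphi\in\h$ put
\[
Y_\varphi=\Ad(\gamma^{-1})\varphi=\sum_{k\ge0}Y_kx^{-k},\qquad Y_0=\varphi,
\]
and let $Y_k=0$ for $k<0$. Since $\varphi$ commutes with $\partial_x+\Lambda$, equation \eqref{airy} gives
\begin{equation}\label{rec}
[e_++e_-,Y_{k+1}]=h^{-1}(pk+\ad\rho)\,Y_k,\qquad k\in\Z .
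\end{equation}

\subsection{The Stokes data}

We use the following description of the Coxeter plane \cite{St,Ko}. The numbers $A_\alpha$ lie on $2h$ equally spaced rays, and $A_{M\alpha}=\eta A_\alpha$. (For $A_1$ every second ray is empty.) The set $R$ of roots on one ray consists of pairwise orthogonal roots. The product $s_R$ of the reflections in them acts on the numbers $A_\alpha$ as the reflection reversing this ray. If $R'$ is the next ray counterclockwise, then $R\cup R'$ is a basis of $\h$ and $s_{R'}s_R=M$.

The element $\Lambda$ is regular and $\rho\perp\h$, so the Stokes theory of \cite[Section 2]{Bo} applies to \eqref{airy}, with trivial formal monodromy. The series $\gamma$ is Borel summable in all directions except those where some $A_\alpha x$ is positive. In such a direction the two lateral sums satisfy
\begin{equation}\label{jump}
\gamma^+=\exp\Big(\sum_{\alpha\in R}e^{-A_\alpha x}S_\alpha\Big)\gamma^-,\qquad S_\alpha\in\g_\alpha .
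\end{equation}
The $S_\alpha$ with $\alpha\in R$ commute. The $M$-equivariance of $\gamma$ gives $MS_\alpha=S_{M\alpha}$.

\begin{lemma}\label{stokes}
(a) There are $E_\alpha\in\g_\alpha$ with $ME_\alpha=E_{M\alpha}$ such that, for every $J\ge1$ and $j\to\infty$,
\[
\gamma_j=\sum_{\alpha\in\Delta_0}\sum_{l=0}^{J-1}\frac{(j-l-1)!}{A_\alpha^{j-l}}(\ad E_\alpha)\gamma_l+O\Big(\frac{(j-J-1)!}{A^j}\Big).
\]

(b) The series $\B_\varphi(\xi)=\sum_{k\ge1}Y_k\xi^k/(k-1)!$ extends to the complement of the cuts $\{tA_\alpha:t\ge1\}$, and along either side of each cut. Its singularities there are at the points $A_\alpha$, and each is at worst a simple pole plus a logarithm times a holomorphic function. It is regular at $\xi_0$ if $(\alpha|\varphi)=0$ for all $\alpha$ with $A_\alpha=\xi_0$.
\end{lemma}

\begin{proof}
By the Cauchy--Heine formula, $\gamma_j$ is the sum over the singular directions of the integrals $\pm(2\pi i)^{-1}\int^\infty(\gamma^+-\gamma^-)x^{j-1}dx$, up to an error $O(C^j)$. The sign is the same for all directions. Substituting \eqref{jump} and the asymptotic expansion of $\gamma^-$, we get (a) with $E_\alpha=\pm S_\alpha/2\pi i$.

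For (b) we use the relation between Stokes jumps and Borel singularities for linear systems of level one \cite{BJL,LR}. The singularity at $\xi_0$, reached along one side of the ray, is the Borel transform of the coefficient of $e^{-\xi_0x}$ in the jump. It has the stated form when that coefficient is a power series in $x^{-1}$. In our case \eqref{jump} gives
\[
Y_\varphi^+-Y_\varphi^-=\sum_{\alpha\in R}(\alpha|\varphi)\,e^{-A_\alpha x}\Ad(\gamma^\pm)^{-1}S_\alpha ,
\]
with either sign on the right.
\end{proof}

\section{Periods from one-point invariants}

\subsection{A Fuchsian system}

Put $P=\ad e_+$ and $Q=\ad e_-$. Define operators on $\g^0$ by sums over $i,j\ge0$ with $i+j=h-1$:
\[
K=\sum P^iQP^j,\qquad K_1=\sum(i+1)P^iQP^j,\qquad K_2=\sum(j+1)P^iQP^j .
\]
Then $K_1+K_2=pK$, and the transposes are $K^T=(-1)^hK$ and $K_1^T=(-1)^hK_2$. For degree reasons, $K$ is the restriction of $(P+Q)^h$ to $\g^0$. So it has an eigenbasis $X_\alpha^0$, indexed by the $M$-orbits in $\Delta$, with the eigenvalues $\zeta_\alpha^h/p$.

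Put $\mu=\zeta^{-h}$, $w_\varphi=(\varphi|\w)$, and
\[
\Xi_\varphi(\zeta)=\sum_{k\ge1}v_k\zeta^k,\qquad v_k=Y_k^0/(k/h)_k\in\g^0 .
\]

\begin{lemma}\label{fuchs}
We have
\begin{gather}
(1-p\mu K)\,\partial_\mu\Xi_\varphi=K_2\Xi_\varphi,\label{ode}\\
w_\varphi=p^{-1}\big(\rho\,\big|\,(1-p\mu K)\Xi_\varphi\big),\qquad
\partial_\mu w_\varphi=-h^{-1}(\rho|K\Xi_\varphi),\label{wxi}\\
\big((1-p\mu K)\Xi_\varphi(\zeta)\,\big|\,\Xi_{\varphi'}(-\zeta)\big)=p\,(\varphi|\varphi').\label{pairing}
\end{gather}
\end{lemma}

\begin{proof}
Take $\varphi=\phi_a$ and $m=m_a$. Then $Y_k^j=0$ unless $k+j\equiv m$ modulo $h$. Put $\nu=(pk+j)/h$ and $U_k^j=Y_k^j/\Gamma(\nu)$. Equation \eqref{rec} becomes
\[
U_k^j=PU_{k+1}^{j-1}+(\nu+1)\,QU_{k+1}^{j+h-1}.
\]
For $j>0$ the last term is absent, so
\begin{equation}\label{up}
U_k^j=P^jU^0_{k+j},\qquad j\ge0 .
\end{equation}
Applying the recursion for $j=0,-1,\dots,1-h$ and then \eqref{up}, we obtain
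\[
U^0_k=\big((pk/h)K+K_1\big)U^0_{k+h}.
\]
Since $v_k=\Gamma(k/h)U_k^0$, this says that $(k/h)v_k=((pk/h)K+K_1)v_{k+h}$ for $k>-h$, where $v_k=0$ for $k\le0$. This is \eqref{ode}. Equivalently,
\begin{equation}\label{ode2}
\partial_\mu\big((1-p\mu K)\Xi_\varphi\big)=-K_1\Xi_\varphi .
\end{equation}
Note also that \eqref{up} gives
\begin{equation}\label{lead}
P^mv_m=\varphi^m,\qquad P^{m+1}v_m=0 .
\end{equation}

To prove \eqref{wxi}, let $k\geq 1$, $k\equiv m$ modulo $h$, and $r=pk/h$. Put $o_k=\vev{\varphi_{(r)}\gamma}$. By \eqref{w}, the coefficient of $\zeta^k$ in $w_\varphi$ is $-o_k/(k/h)_{k+1}$. Apply $\varphi_{(r+1)}$ to \eqref{string} and set $y=0$. As $\gamma-1$ has degree at least $p/h$, we get
\begin{align*}
(r+1)\,o_k&=\vev{(e_++e_-)_{(1/h)}\,\gamma^{-1}\varphi_{(r+1)}\gamma}\\
&=\vev{(e_++e_-)_{(1/h)}(Y_{k+1})_{(-1/h)}}=(e_-|Y_{k+1}).
\end{align*}
The last step uses \eqref{twopoint} and $[\rho,e_++e_-]=e_+-(h-1)e_-$. Put $\ell(v)=(e_-|P^{h-1}v)$. By \eqref{up}, $(e_-|Y_{k+1})=\Gamma(r+2)\,\ell(U^0_{k+h})$, and so
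\[
o_k/(k/h)_{k+1}=(h/k)\,\ell(v_{k+h}).
\]
By \eqref{lead}, $\ell(v_m)=0$ unless $m=h-1$. In that case $\ell(v_m)=(e_-|\varphi)=(\one|\varphi)$, because $(\rho|[\one,\varphi])=0$. Together these formulas give $\partial_\mu w_\varphi=\ell(\Xi_\varphi)$.

Next, $P\rho=-e_+$, $P^2\rho=0$ and $Q\rho=(h-1)e_-$. Hence $K\rho=hP^{h-1}e_-$ and $K_2\rho=pP^{h-1}e_-$. Transposing, we find $(\rho|Kv)=-h\ell(v)$ and $(\rho|K_1v)=-p\ell(v)$. The second formula in \eqref{wxi} follows. The first follows from \eqref{ode2}, since neither side has a constant term.

Finally, $\widetilde\Xi=\Xi_{\varphi'}(-\zeta)$ satisfies $(1-p\mu K^T)\partial_\mu\widetilde\Xi=K_1^T\widetilde\Xi$. With \eqref{ode2}, this shows that the left hand side of \eqref{pairing} is constant. Let $\varphi'=\phi_b$ and $m'=m_b$. The constant is zero unless $m+m'=h$, and then it equals $-p(-1)^{m'}(Kv|v')$, where $v=v_m$ and $v'=v'_{m'}$ are the leading coefficients. By \eqref{lead}, only two terms survive in
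\[
(Kv|v')=\sum_{i+j=h-1}(-1)^i\,(QP^jv|P^iv').
\]
Using $Q\varphi^m=-P\varphi^{m-h}$ and the same relation for $\varphi'$, we see that they are $(-1)^{m'+1}(\varphi^{m-h}|\varphi'^{\,m'})$ and $(-1)^{m'+1}(\varphi^{m}|\varphi'^{\,m'-h})$. Their sum is $(-1)^{m'+1}(\varphi|\varphi')$.
\end{proof}

The system \eqref{ode} is Fuchsian. Its singular points are $\mu=\zeta_\alpha^{-h}$ and $\mu=\infty$, and it is regular at $\mu=0$. By \eqref{pairing}, the map $\varphi\mapsto\Xi_\varphi$ identifies $\h$ with its space of solutions.

\subsection{The monodromy}

The functions $\Xi_\varphi$ extend to the complement $\Omega$ of the cuts $\{t\zeta_\alpha:t\ge1\}$. Let $\Xi^+_\varphi$ and $\Xi^-_\varphi$ be the boundary values from the counterclockwise and clockwise sides. They are solutions of \eqref{ode}, so
\[
\Xi^-_\varphi(\zeta)=\Xi^+_{T(\zeta)\varphi}(\zeta),
\]
where $T(\zeta)\in GL(\h)$ is constant between consecutive singular points on a ray.

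\begin{lemma}\label{mono}
The operator $T(\zeta)$ is the product of the reflections in those roots $\beta$ for which $\zeta_\beta$ lies on the segment $(0,\zeta)$. Near each point $\zeta_\beta$ we have $\Xi_\varphi=O(|\zeta-\zeta_\beta|^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\chi(s)=s(1-s)^{1/h}$. Euler's beta integral gives
\begin{equation}\label{beta}
\Xi_\varphi(\zeta)=\int_0^1\B^0_\varphi\big(\zeta\chi(s)\big)\frac{ds}{s(1-s)} .
\end{equation}
The function $\chi$ has one critical point in $(0,1)$. It is a non-degenerate maximum, with the value $\chi_0=hp^{-1-1/h}$, and $\zeta_\alpha\chi_0=A_\alpha$. Hence \eqref{beta} holds throughout $\Omega$.

Let $\zeta_0$ be a singular point, and let $V$ be the span of the roots with $\zeta_\beta=\zeta_0$. Suppose that $\varphi\in V^\perp$. By Lemma \ref{stokes}(b), the relevant branch of $\B_\varphi$ is regular at $\zeta_0\chi_0$. The path $\zeta_0\chi(s)$ meets the other singular points only where $\chi'\ne0$. There we can push the contour in $s$ so that the path avoids them on the counterclockwise side. It follows that $\Xi^+_\varphi$ is holomorphic at $\zeta_0$. Thus, if $T_1$ and $T_2$ are the values of $T$ just before and just after $\zeta_0$, the operator $T_2T_1^{-1}$ is the identity on $V^\perp$.

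Now take consecutive rays $R,R'$, and let $T_R,T_{R'}$ be the values of $T$ near infinity on them. Each of the three adjacent sectors determines a germ of a solution at $\mu=0$. The first and the third sector differ by multiplication by $\eta$, and $\Xi_{M\varphi}(\eta\zeta)=\Xi_\varphi(\zeta)$. Comparing the germs gives $T_{R'}T_R=M$.

So we have a factorization $M=\sigma_1\cdots\sigma_q$, with one factor for each singular point on the two rays. Here $\sigma_i$ is the identity on $V_i^\perp$, and $\h=V_1\oplus\dots\oplus V_q$. Such a factorization is unique. Indeed, on $(V_{i+1}+\dots+V_q)^\perp$ the operator $\sigma_i$ agrees with $(\sigma_1\cdots\sigma_{i-1})^{-1}M$, and this subspace together with $V_i^\perp$ spans $\h$. But $M=s_{R'}s_R$ is a factorization of the same kind. This proves the first claim.

For the second claim take $\zeta=\zeta_0(1+i\epsilon)$. By \eqref{beta} and Lemma \ref{stokes}(b), the part of $\Xi_\varphi$ which may be unbounded is majorized by integrals of $(\epsilon+|\chi(s)-b|)^{-1}$ with $0<b\le\chi_0$. These are $O(\epsilon^{-1/2})$. The singularity is regular and the local monodromy is an involution. So $\Xi_\varphi$ is meromorphic in $(\zeta-\zeta_0)^{1/2}$, and the estimate holds in all directions.
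\end{proof}

By \eqref{wxi} and Lemma \ref{mono}, the function $\w$ has the following properties.
\begin{enumerate}
\item[(i)] It is holomorphic in $\Omega\setminus\{0\}$, and $\w=h\one/\zeta+O(\zeta)$ at the origin.
\item[(ii)] It is bounded outside any neighborhood of the origin.
\item[(iii)] Its boundary values satisfy $\w^-=T(\zeta)\w^+$.
\end{enumerate}

\begin{corollary}\label{real}
The function $w_\alpha$ is real on the segment $(0,\zeta_\alpha)$.
\end{corollary}

\begin{proof}
Properties (i)--(iii) determine $\w$. Indeed, $W$ preserves a Hermitian norm on $\h$. The squared norm of the difference of two such functions is bounded and subharmonic on $\C$, hence constant, and it vanishes at $0$.

Let $R$ be the ray of $\alpha$ and $\theta=\zeta_\alpha/|\zeta_\alpha|$. Let $\sigma$ be the antilinear map of $\h$ which equals $-s_R$ on the root lattice. It fixes $\alpha$ and permutes the roots, and $\zeta_{\sigma\beta}=\theta^2\overline{\zeta_\beta}$. Hence $\sigma\one=\theta^{-2}\one$, and the function $\sigma\w(\theta^2\bar\zeta)$ also satisfies (i)--(iii). So $\sigma\w=\w$ on the segment, and $(\alpha|\w)$ is real there.
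\end{proof}

\subsection{The special point}

Let $I^{(k)}_\varphi(\mu,\tau)$ be the period vectors of \cite{GM,FGM}. Define $\w_\tau\in\h$ by $(\varphi|\w_\tau)=(I^{(-1)}_\varphi(\mu,\tau),\one)$. At $\tau=0$ we have $I^{(0)}_{\phi_a}=\mu^{-m_a/h}\phi_a$. The periods at $\tau$ are obtained from those at $0$ by the calibration $S_\tau=\sum S_lz^{-l}$ (see \cite[Section 4]{FGM}):
\[
I^{(k)}_\varphi(\mu,\tau)=\sum_{l\ge0}(-1)^lS_l\,I^{(k+l)}_\varphi(\mu,0).
\]
Since $(S_{j+1}\phi,\one)=\lla\phi\psi^j,\one\rra_0(\tau)$, it follows that
\begin{equation}\label{period}
\w_\tau=\frac{h\one}{\zeta}-\sum_{a,j}(m_a/h)_j\,\lla\phi_a\psi^j,\one\rra_0(\tau)\ \phi^a\zeta^{m_a+jh}.
\end{equation}
The period $\w_\tau$ depends only on $\tau-\mu\one$. By \cite{Lo}, it identifies the base of the miniversal deformation with $\h/W$, compatibly with the gradings. Let $F_1,\dots,F_N$ be basic invariants of $W$, with $\deg F_N=h$. Then $F_i(\w_\tau)$ is independent of $\mu$ for $i<N$, and $F_N(\w_\tau)=F_N(h\one)\mu+\mathrm{const}$. All values of these $N$ constants occur.

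\begin{proof}[Proof of Theorem B]
By (i)--(iii), the function $F_i(\w(\zeta))$ is holomorphic on $\C^*$ and bounded at infinity, with a pole of order at most $\deg F_i$ at the origin. It is invariant under $\zeta\mapsto\eta\zeta$, because $\w(\eta\zeta)=M\w(\zeta)$. So it is constant for $i<N$, and it equals $F_N(h\one)\mu+\mathrm{const}$ for $i=N$. In particular, $\w$ is algebraic.

Choose $\tau^*$ with the same constants. Then $\w$ and $\w_{\tau^*}$ differ by an element of $W$. This element fixes the regular vector $\one$, so it is trivial. Comparing \eqref{w} with \eqref{period} gives the identity in the theorem.

The monodromy of the periods around a critical value is a Coxeter element of the subsystem of cycles vanishing there. By Lemma \ref{mono}, the monodromy is non-trivial exactly at the points $\zeta_\alpha^{-h}$. At such a point it is a product of commuting reflections, one for each $M$-orbit giving that point. Hence all the critical points of $f_{\tau^*}$ are of type $A_1$, and the critical values are as stated.
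\end{proof}

\section{Large genus asymptotics}

\subsection{The Stokes constants}

By \eqref{current}, the vectors $E_\alpha$ of Lemma \ref{stokes} act as multiples of the vertex operators. We now find these multiples.

\begin{lemma}\label{const}
For $\alpha\in\Delta_0$ we have $\displaystyle\sum_s(E_\alpha)_{(s)}\lambda^{-s}=\frac{c_\alpha}{2\pi}\,\Gamma^\alpha(\lambda)$.
\end{lemma}

\begin{proof}
Put $c'_\alpha=-2\pi(\rho|E_\alpha)/h$. We have to show that $c'_\alpha=c_\alpha$. The vector $Y_k$ is the transpose of $\gamma_k$ applied to $\varphi$. By Lemma \ref{stokes}(a) and Stirling's formula,
\[
v_k=\sqrt{2\pi p/k}\sum_{\beta\in\Delta_0}(\beta|\varphi)E_\beta^0\,\zeta_\beta^{-k}+O(k^{-3/2}|\zeta_\alpha|^{-k}).
\]
Take $\varphi=\alpha$ and $\zeta=(1-t)\zeta_\alpha$. Recall that the other roots on the ray of $\alpha$ are orthogonal to $\alpha$, and that $\sum k^{-1/2}(1-t)^k\sim\sqrt{\pi/t}$ as $t\to+0$. By Lemma \ref{mono}, $\Xi_\alpha$ changes sign under the local monodromy at $\pm\zeta_\alpha$. Therefore
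\begin{equation}\label{local}
\Xi_\alpha(\pm\zeta)=\pm2\pi\sqrt{2p}\ t^{-1/2}\big(E^0_{\pm\alpha}+O(t)\big).
\end{equation}

We have $(1-p\mu K)E_\alpha^0=(-ht+O(t^2))E^0_\alpha$. Similarly, $1-p\mu K^T$ kills $E^0_{-\alpha}$ at $t=0$. So the limit of \eqref{pairing} with $\varphi=\varphi'=\alpha$ is
\[
8\pi^2ph\,(E_\alpha^0|E_{-\alpha}^0)=2p .
\]
Since $h(E_\alpha^0|E_{-\alpha}^0)=(E_\alpha|E_{-\alpha})$, this gives $(E_\alpha|E_{-\alpha})=1/4\pi^2$. By Lemma \ref{ope},
\begin{equation}\label{product}
c'_\alpha\,c'_{-\alpha}=c_\alpha^2 .
\end{equation}

The function $w_\alpha$ is bounded near $\zeta_\alpha$ and changes sign under the local monodromy, so it vanishes at $\zeta_\alpha$. Integrating the second formula in \eqref{wxi} with the help of \eqref{local}, we get
\[
w_\alpha\big((1-t)\zeta_\alpha\big)\sim2h\sqrt{2/p}\ c'_\alpha\,t^{1/2}.
\]
By \eqref{w} the function $\w$ is odd. Hence $w_{-\alpha}(-\zeta)=w_\alpha(\zeta)$, and $c'_{-\alpha}=c'_\alpha$. Thus $c'_\alpha=\pm c_\alpha$ by \eqref{product}.

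It remains to find the sign. On the segment $(0,\zeta_\alpha)$ the function $w_\alpha$ is real by Corollary \ref{real}. It is positive near the origin, where $w_\alpha\sim p^{-1/h}\zeta_\alpha/\zeta$. At a zero of $w_\alpha$ the period $\w_{\tau^*}$ would lie on a mirror, so $\zeta^{-h}$ would be a critical value of $f_{\tau^*}$. This is impossible by Theorem B, since $|\zeta|<|\zeta_\beta|$ for all $\beta$. Therefore $w_\alpha>0$ on the whole segment, and $c'_\alpha=c_\alpha$.
\end{proof}

\subsection{A uniform estimate}

Fix $(a_i,d_i)$ with $\sum r_i=kp/h$, and abbreviate $\partial_i=\partial_{a_i,d_i}$. Let $u=\sum u_jx^{-j}$ be the exponential of any sum of modes with $s\in-(p/h)\Z_{>0}$. As before, we write it in the adjoint representation.

\begin{lemma}\label{crude}
Suppose that $\|u_j\|\le b_j$ for $0\le j\le k$. Then
\[
\big|\partial_1\cdots\partial_n\log(u\cdot1)|_{y=0}\big|\le Ck\sum_{j_1+\dots+j_{n+2}=k}b_{j_1}\cdots b_{j_{n+2}},
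\]
where $C$ depends only on $n$ and $\g$.
\end{lemma}

\begin{proof}
Put $Z_i=u^{-1}(\phi_{a_i})_{(r_i)}u$. Let $Z_i^+$ and $Z_i^-$ be its parts with $s>0$ and $s<0$. Modulo the center, $Z_i$ is a sum over $j$ of modes with $s=r_i-jp/h$, whose coefficients are $O(\|u_j\|)$. We have
\[
\partial_1\partial_2\log(u\cdot1)|_{y=0}=\vev{Z_1^+Z_2^-}.
\]
This formula holds for every $u$ in the group generated by the negative modes, also over a ring with nilpotents. If $\epsilon^2=0$, then $(1+\epsilon\partial_i)(u\cdot1)$ is a scalar multiple of $u(1+\epsilon Z_i^-)\cdot1$. So a further derivative $\partial_i$ acts on the formula as the derivation $Z_j\mapsto[Z_j,Z_i^-]$.

For $n\ge2$ the required derivative is therefore a sum of a bounded number of terms $\vev{Z^+Z'^-}$. Here $Z$ and $Z'$ are built from $Z_1,\dots,Z_n$, each used once, by brackets of loops and projections. Only the products with $j_1+\dots+j_n=k$ have total degree zero. The final pairing is given by \eqref{twopoint} with $0<s\le kp/h$, and it contributes a factor $O(k)$. This proves the bound.

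For $n=1$, commuting the degree operator through $u$ gives
\[
r_1\,\partial_1\log(u\cdot1)|_{y=0}=-\vev{Z_1^+\,(u^{-1}\lambda\partial_\lambda u)}.
\]
The derivative $\lambda\partial_\lambda$ produces one more factor $O(k)$, which is cancelled by $r_1=kp/h$.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem A]
The left hand side of the formula is $\partial_1\cdots\partial_n\log\D|_{y=0}$. We say that a polynomial in $y$ has order $l$ if it is homogeneous of degree $lp/h$.

We first check that the numbers $G_{\alpha,l}$ are bounded. By \eqref{vop},
\[
\frac{\Gamma^\alpha(\lambda)\D}{\D}=\exp\Big(\sum(\alpha|\phi_a)y_{a,d}\lambda^r\Big)\sum_{l\ge0}\Pi_{\alpha,l},\qquad\Pi_{\alpha,0}=1 .
\]
Here $\Pi_{\alpha,l}$ is a fixed polynomial in $y$ and $\lambda^{-1/h}$, homogeneous of degree $lp/h$ if $\deg\lambda^{-1}=1$. Only $\Pi_{\alpha,l}$ contributes to $G_{\alpha,l}$, and this gives a bound independent of the $d_i$.

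Let $k>2J+2$. We separate from $\gamma$ the leading parts of its last $J+1$ relevant coefficients:
\[
X=\sum_{j=k-J}^{k}(j-1)!\,x^{-j}\sum_{\alpha\in\Delta_0}A_\alpha^{-j}E_\alpha,\qquad u=e^{-X}\gamma .
\]
Since $ME_\alpha=E_{M\alpha}$ and $A_{M\alpha}=\eta A_\alpha$, the element $X$ belongs to the twisted loop algebra. For $j<k-J$ we have $u_j=\gamma_j$. For $k-J\le j\le k$,
\[
u_j=\gamma_j-\sum_{\alpha\in\Delta_0}\sum_{l=0}^{j-k+J}\frac{(j-l-1)!}{A_\alpha^{j-l}}(\ad E_\alpha)\gamma_l=O\Big(\frac{(k-J-2)!}{A^k}\Big)
\]
by Lemma \ref{stokes}(a). Thus $\|u_j\|\le Cb_j$ for $j\le k$, where
\[
b_0=1,\qquad b_j=\big(\min(j,k-J-1)-1\big)!\,A^{-j}\quad(j\ge1).
\]
From here on, the constants do not depend on $k$ or on the $(a_i,d_i)$.

We claim that $\sum_{i+j=l}b_ib_j\le Cb_l$ for $l\le k$. Each of the terms with $\min(i,j)\le J+1$ is $O(b_l)$. By log-convexity of the factorial, the remaining terms add up to $O((l-J-3)!A^{-l})$, which is also $O(b_l)$. Lemma \ref{crude} now gives
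\begin{equation}\label{error}
\partial_1\cdots\partial_n\log(u\cdot1)|_{y=0}=O(k\,b_k)=O\big((k-J-1)!\,A^{-k}\big).
\end{equation}

We have $\D=e^X(u\cdot1)$, and $X^2$ raises the order by more than $k$. Also $u\cdot1$ agrees with $\D$ through order $J$. Hence, through order $k$,
\[
\log\D=\log(u\cdot1)+\frac{X\D}{\D}.
\]
By Lemma \ref{const}, the mode $(E_\alpha)_{(-jp/h)}$ is the coefficient of $\lambda^{jp/h}$ in $c_\alpha\Gamma^\alpha(\lambda)/2\pi$. Therefore
\[
\partial_1\cdots\partial_n\frac{X\D}{\D}\Big|_{y=0}=\frac1{2\pi}\sum_{\alpha\in\Delta_0}c_\alpha\sum_{l=0}^{J}\frac{(k-l-1)!}{A_\alpha^{k-l}}G_{\alpha,l}.
\]
The term with $l=J$ satisfies the same bound as \eqref{error}. This completes the proof.
\end{proof}

\medskip

\noindent{\em Remark.} For $A_1$ we have $(\alpha|\one)=\pm\sqrt2$, $A=4\sqrt2/3$ and $c_\alpha=1/4$. Theorem A becomes the known formula
\[
\langle\psi^{d_1},\dots,\psi^{d_n}\rangle_g\prod_i(2d_i+1)!!\ \sim\ \frac{2^n}{4\pi}\,(k-1)!\,(3/2)^k .
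\]

In type $E$ the set $\Delta_0$ is a single orbit of the group generated by $M$ and $-1$, and it corresponds to the end of a longest leg of the Dynkin diagram. By \eqref{degree}, all its roots contribute equally to the leading term. Up to a non-zero factor, $(\alpha|\phi_a)$ is the coordinate at this node of an eigenvector of the Cartan matrix. If it vanished, the other two legs, of types $A_1$ and $A_2$, would have a common eigenvalue, which they do not. So for $E_6$, $E_7$ and $E_8$, and for any $\alpha\in\Delta_0$, we obtain the asymptotic equivalence
\[
\langle\phi_{a_1}\psi^{d_1},\dots,\phi_{a_n}\psi^{d_n}\rangle_g\ \sim\
\frac{|\Delta_0|\,c_\alpha}{2\pi}\,\frac{(k-1)!}{A_\alpha^k}\prod_{i=1}^n\frac{(\alpha|\phi_{a_i})}{(m_{a_i}/h)_{d_i+1}}
\]
for all insertions allowed by \eqref{degree}.\qed

\end{document}
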